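\documentclass[reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cS{\mathcal{S}}
\newcommand\brho{{\boldsymbol{\rho}}}
\newcommand\eps{\varepsilon}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\ini{\operatorname{in}}
\newcommand\cl{\operatorname{cl}}
\newcommand\rk{\operatorname{rk}}
\newcommand\supp{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Gr\"obner bases of linear degree]{Squarefree Gr\"obner bases of linear degree for
matroids, quotients, and polymatroids}
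\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We show that the toric ideal of a matroid of rank $r$ has a squarefree initial
ideal generated in degree at most $r+1$. Thus its base polytope has a regular
unimodular triangulation whose minimal nonfaces have at most $r+1$ vertices.
The same bound holds for the Cayley sum of any family of quotients of the
matroid, and in that generality it is optimal for every $r$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper is built around Theorem~\ref{thm:main}, which bounds the degree of a
Gr\"obner basis for the toric ideals attached to matroids and polymatroids.
The study of these ideals began with White \cite{Wh}, and was extended to
polymatroids by Herzog and Hibi \cite{HH}. We first fix the terminology.

\begin{definition}
\label{defn:toric}
Let $k$ be a field, and let $\cA$ be a finite set of lattice points lying in an
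affine hyperplane that misses the origin. The {\it toric ideal} $I_\cA$ is the
ideal of $k[y_\beta : \beta \in \cA]$ spanned by the binomials
$$
y_{\beta^1} \cdots y_{\beta^d} - y_{\gamma^1} \cdots y_{\gamma^d}
\qquad \text{with} \qquad
\beta^1+\cdots+\beta^d=\gamma^1+\cdots+\gamma^d .
$$
The two monomials in such a binomial are said to lie in the same {\it fiber}.
Given a term order $\prec$, a monomial lies in the initial ideal
$\ini_\prec I_\cA$ if and only if its fiber contains a smaller monomial.
The {\it Gr\"obner degree} of $I_\cA$ for $\prec$ is the largest degree of a
minimal generator of $\ini_\prec I_\cA$.

For a matroid $M$, write $I_M$ for the toric ideal of the vectors $(1,x)$, where
$x$ runs through the indicator vectors of the bases of $M$. The convex hull of
these indicator vectors is the {\it base polytope} of $M$.
\end{definition}

White conjectured that $I_M$ is generated by quadrics, and Herzog and Hibi asked
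whether it even has a quadratic Gr\"obner basis. The latter fails for the Fano
matroid, as was shown independently by Backman, Cheung, Laso\'n, Liu and
Micha{\l}ek \cite{BCLLM} and by De Loera, Ferroni, Morales and Rambau \cite{DFMR}.

A quadratic initial ideal of $I_M$ would have had two virtues: it would be
generated in low degree, and it would be squarefree. Each of these has been
pursued separately. We review the two lines of work before stating our result,
which strengthens both with a single term order.

\subsection{Gr\"obner bases in fixed rank}

The number of variables in $I_M$ is unbounded when the rank of $M$ is fixed, so
it is not obvious that the rank controls the Gr\"obner degree at all.
Laso\'n \cite[Theorem 3.2]{Las} proved that it does, with the bound $(r+3)!$ in
rank $r$. The best bound known to us is quadratic.

\begin{definition}
\label{defn:d}
For a matroid $N$, let $d(N)$ be the smaller of the ranks of $N$ and of its dual.
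\end{definition}

\begin{theorem}[Ercan {\cite[Theorem D]{Er}}]
\label{thm:Ercan}
Let $M_1,\ldots,M_c$ be the connected components of a matroid $M$. For every
graded reverse lexicographic order, the Gr\"obner degree of $I_M$ is at most
$$
\sum_{j=1}^c \binom{d(M_j)+1}{2} \leq \binom{d(M)+1}{2}.
$$
For each value of $d(M) \geq 2$, the bound on the right is attained by some graphic
matroid and some ordering of the variables.
\end{theorem}

In the same paper it is shown that $I_M$ is {\it generated} in degree at most
$\max\{2,d(M)\}$. This leaves a gap between a linear bound for generators and a
quadratic bound for Gr\"obner bases, and the last assertion of
Theorem~\ref{thm:Ercan} says that closing it requires a choice of term order.

\subsection{Unimodular triangulations}

Squarefree initial ideals have a geometric meaning.

\begin{proposition}[Sturmfels {\cite[Theorem 8.3, Corollary 8.9]{St}}]
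\label{prop:Sturmfels}
The radical of $\ini_\prec I_\cA$ is the Stanley--Reisner ideal of a regular
triangulation of $\cA$. This triangulation is unimodular, with respect to the
lattice $\ZZ\cA$, if and only if $\ini_\prec I_\cA$ is squarefree.
\end{proposition}

In the squarefree case the Gr\"obner degree is therefore the largest number of
vertices in a minimal nonface. Theorem~\ref{thm:Ercan} makes no claim of
squarefreeness, and the existence of any squarefree initial ideal of $I_M$ is a
recent result.

\begin{theorem}[Backman and Liu \cite{BL}]
\label{thm:BL}
The base polytope of a matroid, and more generally every integral generalized
permutahedron, has a regular unimodular triangulation.
\end{theorem}

The bound on minimal nonfaces that comes for free with such a triangulation
depends on its dimension, and hence on the size of the ground set rather than
on the rank.

\subsection{Families of polymatroids and the main result}

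Our argument applies without change to several polymatroids at once, and in that
setting it gives an exact answer. Let $E=\{1,2,\ldots,n\}$, and for $x \in \ZZ^E$
and $S \subseteq E$ write $x(S):=\sum_{a \in S} x_a$.

\begin{definition}
\label{defn:polymatroid}
A {\it polymatroid} on $E$ is a function $\rho: 2^E \rightarrow \NN$ with
$\rho(\varnothing)=0$ which is weakly increasing and {\it submodular}:
$$
\rho(S \cup T)+\rho(S \cap T) \leq \rho(S)+\rho(T).
$$
A {\it base} of $\rho$ is a vector $x \in \ZZ^E$ with $x(E)=\rho(E)$ and
$x(S) \leq \rho(S)$ for all $S$. A {\it flat} of $\rho$ is a set $F$ with
$\rho(F \cup \{a\})>\rho(F)$ for all $a \notin F$.

A matroid is identified with its rank function. A {\it quotient} of a matroid $M$
is a matroid on the same ground set, all of whose flats are flats of $M$.
\end{definition}

\begin{definition}
\label{defn:family}
Let $\brho=(\rho_1,\ldots,\rho_m)$ be a family of polymatroids on $E$, and let
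$u_1,\ldots,u_m$ be the standard basis of $\ZZ^m$. The {\it Cayley configuration}
of $\brho$ is
$$
\cA(\brho):=\{ (u_i,x) : 1 \leq i \leq m, \ x \text{ a base of } \rho_i \}
\subset \ZZ^m \times \ZZ^E,
$$
and $I_\brho$ is its toric ideal. The {\it height} of $\brho$ is the greatest
length $h$ of a chain
$$
G_0 \subsetneq G_1 \subsetneq \cdots \subsetneq G_h
$$
in which each $G_j$ is an intersection of flats of members of $\brho$.
\end{definition}

A single matroid of rank $r$ has height $r$, and any family of its quotients has
height at most $r$.

\begin{theorem}
\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)]
For every family $\brho$ of polymatroids of height $h$, there is a term order
$\prec$ such that $\ini_\prec I_\brho$ is generated by squarefree monomials of
degree at most $h+1$.
\item[(ii)]
For every $r \geq 1$ there is a family $\brho$ of quotients of a graphic matroid
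of rank $r$ such that $I_\brho$ has Gr\"obner degree $r+1$ for every term order.
\end{enumerate}
\end{theorem}

For one matroid, the proof can be combined with duality and with the
decomposition into connected components.

\begin{corollary}
\label{cor:matroid}
Let $M_1,\ldots,M_c$ be the connected components of a matroid $M$, and let
$d:=\max_j d(M_j)$. Then $I_M$ has a squarefree initial ideal generated in degree
at most $d+1$. Hence the base polytope of $M$ has a regular unimodular
triangulation whose minimal nonfaces have at most $d+1$ vertices.
\end{corollary}

\begin{remark}[on what is and is not settled]
\label{rem:scope}
Theorem~\ref{thm:main} determines the best possible bound on the Gr\"obner degree
for families of quotients of a matroid of rank $r$. It does not determine the best
bound for a {\it single} matroid. In particular, we do not answer the question
\cite[Open Problem 6.6]{BCLLM} of whether a constant bound holds in that case.
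\end{remark}

\begin{remark}[on the origin of the ingredients]
Our term order treats the coordinates one at a time, in the manner of the
deletion--contraction construction of Backman and Liu \cite{BL}. Shortest
augmenting paths, and the fact that a chain of flats limits their length, come
from the theory of matroid partition founded by Edmonds \cite{Ed}. What we add is
an exact description of the initial ideal in terms of such paths
(Theorem~\ref{thm:initial}). Squarefreeness and the degree bound are both read off
from it, so Theorems~\ref{thm:Ercan} and \ref{thm:BL} are not used in the proof.
\end{remark}

\vskip .1in

Here is the plan of the paper.

Section~\ref{sec:exchanges} collects the facts about exchanges in a polymatroid
that we need.

Section~\ref{sec:initial} carries out the main step. It defines the term order
and computes the initial ideal.

Section~\ref{sec:degree} bounds the degrees of the generators, and proves
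Theorem~\ref{thm:main} and Corollary~\ref{cor:matroid}.

Section~\ref{sec:consequences} gives consequences for flag matroids, independent
sets, Rees algebras, and the resolution of the residue field.

\section{Exchanges}
\label{sec:exchanges}

The material of this section is standard; see Fujishige \cite{Fu}, where
Lemma~\ref{lem:no-shortcut} appears in a slightly different form. The proofs are
short, so we include them.

Fix a polymatroid $\rho$ on $E$ and a base $x$. The coordinates of $x$ are
nonnegative, since $x_a \geq \rho(E)-\rho(E \setminus \{a\})$. By submodularity,
the {\it closure}
$$
\cl(S):=\{a \in E : \rho(S \cup \{a\})=\rho(S)\}
$$
of any set $S$ is a flat containing $S$. Write $\eps_a$ for the standard basis
vectors of $\ZZ^E$.

\begin{definition}
\label{defn:tight}
Call $S \subseteq E$ {\it tight} for $x$ if $x(S)=\rho(S)$. The sets $\varnothing$
and $E$ are tight. If $S$ and $T$ are tight, then
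$$
\rho(S \cup T)+\rho(S \cap T) \leq x(S)+x(T)=x(S \cup T)+x(S \cap T),
$$
so $S \cup T$ and $S \cap T$ are tight. Hence each $a \in E$ lies in a smallest
tight set, which we denote $T_x(a)$. Write
$$
a \xrightarrow{\ x \ } b \qquad \text{when} \qquad b \in T_x(a) \text{ and } b \neq a.
$$
\end{definition}

For $a \neq b$, the vector $x+\eps_a-\eps_b$ violates the inequality for a set $S$
exactly when $S$ is tight for $x$, contains $a$, and omits $b$. Therefore
\begin{equation}
\label{single-exchange}
a \xrightarrow{\ x \ } b
\quad \Longleftrightarrow \quad
x+\eps_a-\eps_b \text{ is a base of } \rho .
\end{equation}
Several exchanges can be made together if they are triangular.

\begin{lemma}
\label{lem:no-shortcut}
Suppose that $a_p \xrightarrow{\ x \ } b_p$ for $p=1,\ldots,s$, and that
$b_q \notin T_x(a_p)$ whenever $p<q$. Then $x+\sum_{p=1}^s (\eps_{a_p}-\eps_{b_p})$
is a base of $\rho$.
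\end{lemma}

\begin{proof}
Use induction on $s$, the case $s=0$ being trivial. By \eqref{single-exchange},
$x':=x+\eps_{a_s}-\eps_{b_s}$ is a base. Let $p<s$. The tight set $T_x(a_p)$
omits $b_s$. It also omits $a_s$, because any tight set containing $a_s$ contains
$b_s$. So $x$ and $x'$ agree on $T_x(a_p)$, and a subset of $T_x(a_p)$ is tight for
$x'$ if and only if it is tight for $x$. This gives $T_{x'}(a_p)=T_x(a_p)$. The
first $s-1$ pairs thus satisfy the hypotheses for $x'$, and induction applies.
\end{proof}

The next observation connects exchanges with flats.

\begin{lemma}
\label{lem:flat}
If $a \xrightarrow{\ x \ } b$, and $T$ is a tight set for $x$ with $b \notin T$,
then $a \notin \cl(T)$.
\end{lemma}

\begin{proof}
If $a \in \cl(T)$, then
$x(T \cup \{a\}) \geq x(T)=\rho(T)=\rho(T \cup \{a\})$.
So $T \cup \{a\}$ is tight, and must contain $b$. Since $b \neq a$, this
contradicts $b \notin T$.
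\end{proof}

\section{Computing the initial ideal}
\label{sec:initial}

Fix a family $\brho=(\rho_1,\ldots,\rho_m)$, and put $\cA:=\cA(\brho)$. For
$\beta=(u_i,x)$ in $\cA$, call $i$ the {\it label} of $\beta$. We write $\beta(a)$
for $x_a$ and $\beta(S)$ for $x(S)$. Tight sets for $\beta$, the sets $T_\beta(a)$,
and the arrows $a \xrightarrow{\ \beta \ } b$ are those of $x$ as a base of $\rho_i$.
The {\it factors} of a monomial $\mu=y_{\beta^1} \cdots y_{\beta^d}$ are
$\beta^1,\ldots,\beta^d$, counted with multiplicity, and $\supp \mu$ is the set of
its distinct factors.

\subsection{The term order}

\begin{definition}
\label{defn:slots}
For $e \in E$ and $\beta \in \cA$ with label $i$, the {\it history of $\beta$ at $e$} is
$$
\eta_e(\beta):=(i,\beta(1),\ldots,\beta(e-1)).
$$
A {\it slot} is a triple $(e,s,\eta)$ in which $e \in E$, the integer $s$ satisfies
$1 \leq s \leq \max_i \rho_i(E)$, and $\eta$ is the history at $e$ of some element
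of $\cA$. Order the finitely many slots lexicographically: first by $e$, then by
$s$, then by $\eta$. Say that $\beta$ {\it fills} the slot $(e,s,\eta)$ if
$$
\eta_e(\beta)=\eta \qquad \text{and} \qquad \beta(e) \geq s.
$$
For a monomial $\mu$, let $N_\sigma(\mu)$ be the number of its factors that fill
the slot $\sigma$, and let $d_i(\mu)$ be the number of its factors with label $i$.
\end{definition}

\begin{lemma}
\label{lem:histories}
For $1 \leq e \leq n$, the numbers $d_i(\mu)$, together with the numbers
$N_\sigma(\mu)$ for the slots $\sigma$ whose first entry is less than $e$, determine
how many factors of $\mu$ have each given history at $e$. The numbers $d_i(\mu)$ and
all of the $N_\sigma(\mu)$ determine $\mu$.
\end{lemma}

\begin{proof}
The history at $1$ is the label. Suppose we know the number of factors with history
$\eta$ at $e$. Then the numbers $N_{(e,s,\eta)}(\mu)$ tell us how many of these
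factors take each value in coordinate $e$. The first assertion follows by induction
on $e$. The same step for $e=n$ gives the multiplicity of every factor.
\end{proof}

\begin{definition}
\label{defn:order}
List the slots in increasing order as $\sigma_1,\sigma_2,\ldots$, and attach to each
monomial $\mu$ the vector
$$
\bigl( \deg \mu, \ d_1(\mu),\ldots,d_m(\mu), \ -N_{\sigma_1}(\mu), \ -N_{\sigma_2}(\mu), \ \ldots \bigr).
$$
Declare $\mu' \prec \mu$ if the vector of $\mu'$ is lexicographically smaller than
that of $\mu$.
\end{definition}

This vector is additive under multiplication of monomials, begins with the degree,
and determines $\mu$ by Lemma~\ref{lem:histories}. Hence $\prec$ is a term order.
Monomials in one fiber share their degree and their numbers $d_i$. For such
monomials, $\mu' \prec \mu$ means that $N_\sigma(\mu')>N_\sigma(\mu)$ at the first
slot $\sigma$ where the two counts differ.

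\subsection{Improving cycles}

\begin{definition}
\label{defn:cycle}
An {\it improving cycle} in a subset $\cS \subseteq \cA$ is a sequence
\begin{equation}
\label{cycle}
e=a_0 \xrightarrow{\ \beta_0 \ } a_1 \xrightarrow{\ \beta_1 \ } \cdots
\xrightarrow{\ \beta_{t-1} \ } a_t \xrightarrow{\ \beta_t \ } a_{t+1}=e
\end{equation}
with $t \geq 1$ and $\beta_0,\ldots,\beta_t \in \cS$, in which $a_1,\ldots,a_t$ are
all greater than $e$, and
\begin{equation}
\label{slot-inequality}
\bigl(e, \ \beta_0(e)+1, \ \eta_e(\beta_0)\bigr)
< \bigl(e, \ \beta_t(e), \ \eta_e(\beta_t)\bigr).
\end{equation}
Call it {\it shortest} if no improving cycle in $\cS$ has a smaller value of $t$.
\end{definition}

Both triples in \eqref{slot-inequality} are slots, by \eqref{single-exchange}. The
first is the slot that $\beta_0$ would newly fill at $e$ upon gaining a unit in
coordinate $e$. The second is the slot that $\beta_t$ would vacate at $e$ upon losing
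one. The $\beta_p$ need not be distinct, but \eqref{slot-inequality} forces
$\beta_0 \neq \beta_t$.

\begin{lemma}
\label{lem:shortest}
A shortest improving cycle \eqref{cycle} has the following properties.
\begin{enumerate}
\item[(a)] If $1 \leq p<q \leq t$, then $a_{q+1} \notin T_{\beta_q}(a_p)$.
\item[(b)] If $1 \leq q \leq t-1$, then $a_{q+1} \notin T_{\beta_0}(a_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition \eqref{slot-inequality} involves only $e$ and the elements $\beta_0,\beta_t$
on the first and last arrows. So it suffices to shorten the sequence while
preserving these.

Suppose (a) fails. If $a_{q+1} \neq a_p$, replace the arrows from $a_p$ to $a_{q+1}$
by the single arrow $a_p \xrightarrow{\ \beta_q \ } a_{q+1}$. If $a_{q+1}=a_p$, then
$q<t$ because $a_p>e$, and those arrows can simply be deleted. In either case the
first arrow still carries $\beta_0$ and the last still carries $\beta_t$.

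If (b) fails, replace the arrows from $a_0$ to $a_{q+1}$ by
$a_0 \xrightarrow{\ \beta_0 \ } a_{q+1}$.
\end{proof}

\begin{theorem}
\label{thm:initial}
A monomial $\mu$ lies in $\ini_\prec I_\brho$ if and only if there is an improving
cycle in $\supp \mu$.
\end{theorem}

\begin{proof}
{\sf Sufficiency.}
Take a shortest improving cycle \eqref{cycle} in $\supp \mu$. For each $\beta$ that
occurs in it, define $\beta^*$ by keeping the label of $\beta$ and adding
$$
\sum_{p \, : \, \beta_p=\beta} (\eps_{a_p}-\eps_{a_{p+1}})
$$
to its base. We claim that $\beta^* \in \cA$. By Lemma~\ref{lem:no-shortcut}, it is
enough to check that $a_{q+1} \notin T_\beta(a_p)$ whenever $p<q$ and
$\beta_p=\beta_q=\beta$. For $p \geq 1$ this is Lemma~\ref{lem:shortest}(a). For
$p=0$ we have $q \neq t$, since $\beta_0 \neq \beta_t$, and so it is
Lemma~\ref{lem:shortest}(b).

Form $\mu^*$ from $\mu$ by replacing one copy of each such factor $\beta$ with
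$\beta^*$. The total change is $\sum_{p=0}^t (\eps_{a_p}-\eps_{a_{p+1}})=0$, so
$\mu^*$ lies in the fiber of $\mu$. No label and no coordinate before $e$ has
changed. In coordinate $e$, one copy of $\beta_0$ has gained a unit, one copy of
$\beta_t$ has lost a unit, and nothing else has changed. Consequently, among the
slots with first entry at most $e$, the count $N_\sigma$ rises by one at the left
side of \eqref{slot-inequality}, drops by one at the right side, and stays the same
elsewhere. Hence $\mu^* \prec \mu$, and $\mu \in \ini_\prec I_\brho$.

\vskip .1in
\noindent
{\sf Necessity.}
Let $\mu' \prec \mu$ lie in the fiber of $\mu$. Let $\sigma=(e,s,\eta)$ be the first
slot at which their counts differ, so that $N_\sigma(\mu')>N_\sigma(\mu)$. By
Lemma~\ref{lem:histories}, each history at $e$ occurs equally often among the
factors of $\mu$ and of $\mu'$. For each such history, list the factors of $\mu$
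having it, and those of $\mu'$ having it, in weakly increasing order of coordinate
$e$, and match the two lists term by term. This gives expressions
$$
\mu=y_{\beta^1} \cdots y_{\beta^d}, \qquad
\mu'=y_{\gamma^1} \cdots y_{\gamma^d}, \qquad
\eta_e(\beta^\ell)=\eta_e(\gamma^\ell) \text{ for all } \ell.
$$
For a slot $\tau$ with first entry $e$, the two sets
\begin{equation}
\label{nested}
\{\ell : \beta^\ell \text{ fills } \tau\}
\qquad \text{and} \qquad
\{\ell : \gamma^\ell \text{ fills } \tau\}
\end{equation}
are final segments of the same list of indices, so one of them contains the other.

Since $N_\sigma(\mu')>N_\sigma(\mu)$, there is an index $j$ such that $\gamma^j$
fills $\sigma$ and $\beta^j$ does not. Then $\beta^j(e)<s \leq \gamma^j(e)$, and
\begin{equation}
\label{gain}
\bigl(e, \ \beta^j(e)+1, \ \eta_e(\beta^j)\bigr) \leq \sigma .
\end{equation}
Call an index $\ell$ {\it losing} if $\gamma^\ell(e)<\beta^\ell(e)$. In that case the
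slot $\tau=(e,\beta^\ell(e),\eta_e(\beta^\ell))$ is filled by $\beta^\ell$ and not by
$\gamma^\ell$. Because the sets \eqref{nested} are nested, this implies
$N_\tau(\mu')<N_\tau(\mu)$. The choice of $\sigma$ now gives
\begin{equation}
\label{loss}
\sigma < \bigl(e, \ \beta^\ell(e), \ \eta_e(\beta^\ell)\bigr)
\qquad \text{for every losing index } \ell.
\end{equation}

Let $U$ be the set, possibly empty, of endpoints of all walks
$$
e \xrightarrow{\ \beta^j \ } a_1 \longrightarrow \cdots \longrightarrow a_t
\qquad (t \geq 1)
$$
in which $a_1,\ldots,a_t$ are greater than $e$ and each arrow carries an element of
$\supp \mu$. If some $a \in U$ has $a \xrightarrow{\ \beta^\ell \ } e$ for a losing
index $\ell$, then \eqref{gain} and \eqref{loss} show that appending this arrow
produces an improving cycle. Assume, for a contradiction, that there is no such
arrow.

Put
$$
T^\ell:=\bigcup_{a \in U} T_{\beta^\ell}(a) \quad \text{for } \ell \neq j,
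\qquad \qquad
T^j:=\bigcup_{a \in U \cup \{e\}} T_{\beta^j}(a).
$$
Each $T^\ell$ is tight for $\beta^\ell$. By the definition of $U$, the elements of
$T^\ell$ that are greater than $e$ are exactly those of $U$. Since $\gamma^\ell$ is a
base of the same polymatroid as $\beta^\ell$, tightness gives
$\gamma^\ell(T^\ell) \leq \beta^\ell(T^\ell)$. The two bases agree in the coordinates
before $e$, so this reads
\begin{equation}
\label{cut}
\gamma^\ell(U)-\beta^\ell(U) \leq
\begin{cases}
\beta^\ell(e)-\gamma^\ell(e) & \text{if } e \in T^\ell, \\
0 & \text{if } e \notin T^\ell.
\end{cases}
\end{equation}
The index $j$ is not losing, and our assumption says that $e \notin T^\ell$ for every
losing $\ell$. So the right side of \eqref{cut} is never positive. It is negative
for $\ell=j$, because $e \in T^j$. Summing over $\ell$ yields
$\sum_\ell \gamma^\ell(U)<\sum_\ell \beta^\ell(U)$, which is impossible for two
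monomials in the same fiber.
\end{proof}

\section{Bounding the degree}
\label{sec:degree}

The condition in Theorem~\ref{thm:initial} depends only on the support of $\mu$, so
the initial ideal is squarefree. It remains to see that a shortest improving cycle
is short.

\subsection{Shortest cycles and chains of flats}

\begin{proposition}
\label{prop:chain}
Let \eqref{cycle} be a shortest improving cycle in a subset of $\cA(\brho)$. Then
there are sets $F_1,\ldots,F_t$, each a flat of some member of $\brho$, with
$$
a_1,\ldots,a_{q-1} \in F_q \qquad \text{and} \qquad a_q \notin F_q
\qquad \text{for } 1 \leq q \leq t.
$$
Consequently $t$ is at most the height of $\brho$.
\end{proposition}

\begin{proof}
Fix $q$, and let
$$
T:=\bigcup_{1 \leq p<q} T_{\beta_q}(a_p).
$$
This set is tight for $\beta_q$ and contains $a_1,\ldots,a_{q-1}$. By
Lemma~\ref{lem:shortest}(a), it omits $a_{q+1}$. Let $F_q$ be the closure of $T$ in
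$\rho_i$, where $i$ is the label of $\beta_q$. Lemma~\ref{lem:flat}, applied to the
arrow $a_q \xrightarrow{\ \beta_q \ } a_{q+1}$, shows that $a_q \notin F_q$.

Now set $G_q:=F_{q+1} \cap \cdots \cap F_t$ for $0 \leq q<t$, and $G_t:=E$. Then
$G_{q-1} \subseteq G_q$, and $a_q$ lies in $G_q$ but not in $G_{q-1}$. Thus
$G_0 \subsetneq \cdots \subsetneq G_t$ is a chain as in Definition~\ref{defn:family}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Part (i) asserts that a family of height $h$ has an initial ideal generated by
squarefree monomials of degree at most $h+1$. Part (ii) asserts that degree $r+1$
cannot be avoided for quotients of a matroid of rank $r$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\sf (i).}
Use the order $\prec$ of Definition~\ref{defn:order}, and let $\mu$ be a monomial in
$\ini_\prec I_\brho$. By Theorem~\ref{thm:initial} there is an improving cycle in
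$\supp \mu$. Choose a shortest one, and let $\nu$ be the product of the distinct
variables among $y_{\beta_0},\ldots,y_{\beta_t}$. Then $\nu$ is squarefree and divides
$\mu$. It lies in $\ini_\prec I_\brho$ by Theorem~\ref{thm:initial}, and
$\deg \nu \leq t+1 \leq h+1$ by Proposition~\ref{prop:chain}.

\vskip .1in
\noindent
{\sf (ii).}
Let $M$ be the uniform matroid of rank $r$ on $E=\{1,\ldots,r+1\}$, that is, the
graphic matroid of a cycle with $r+1$ edges. Read indices modulo $r+1$. For
$i=1,\ldots,r+1$, let $\rho_i$ be the matroid of rank one whose bases are $\{i\}$ and
$\{i+1\}$. Its flats are $E$ and the $(r-1)$-element set $E \setminus \{i,i+1\}$. Both
are flats of $M$, so $\rho_i$ is a quotient of $M$.

Write $y_i$ and $z_i$ for the variables of $(u_i,\eps_i)$ and $(u_i,\eps_{i+1})$.
Consider a linear relation among these $2r+2$ vectors. The coordinate $u_i$ forces
the two vectors with label $i$ to have coefficients $c_i$ and $-c_i$. The coordinate
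$\eps_{i+1}$ then forces $c_{i+1}=c_i$. So the lattice of relations has rank one, and
$$
I_\brho=( \, y_1 y_2 \cdots y_{r+1}-z_1 z_2 \cdots z_{r+1} \, ).
$$
This is the familiar toric ideal of an even cycle. Each of its initial ideals is
generated by one monomial of degree $r+1$.
\end{proof}

\begin{example}
In the family just constructed, the order $\prec$ selects $z_1 \cdots z_{r+1}$. The
improving cycle responsible for this is
$$
1 \xrightarrow{\ (u_1,\eps_2) \ } 2 \xrightarrow{\ (u_2,\eps_3) \ } \cdots
\xrightarrow{\ (u_r,\eps_{r+1}) \ } r+1 \xrightarrow{\ (u_{r+1},\eps_1) \ } 1 .
$$
It passes the element $1$ from the factor with label $r+1$ to the factor with label
$1$, and it uses every factor.
\end{example}

\subsection{Deduction of Corollary~\ref{cor:matroid}}

Here $M$ has connected components $M_1,\ldots,M_c$, and the bound to be proved is
$d+1$, where $d=\max_j d(M_j)$.

\begin{proof}[Proof of Corollary~\ref{cor:matroid}]
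Replacing a component by its dual changes the indicator vectors of the bases by the
affine lattice automorphism $x_a \mapsto 1-x_a$ on that component. This affects
neither the toric ideal nor the triangulations. So we may assume that every $M_j$ has
rank at most $d$.

The ground set of each component is tight for every base. Hence every arrow joins
two elements of one component, and an improving cycle stays within one component.
For a shortest improving cycle, Proposition~\ref{prop:chain} shows that $a_q$ is never
in the closure of $\{a_1,\ldots,a_{q-1}\}$. So $a_1,\ldots,a_t$ are distinct and
independent in that component, and $t \leq d$. The argument for
Theorem~\ref{thm:main}(i) now gives squarefree generators of degree at most $d+1$.

The statement about triangulations follows from Proposition~\ref{prop:Sturmfels}.
Unimodularity holds with respect to the usual lattice as well. Indeed, by basis
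exchange, the differences of bases generate the same group as a set of vectors of
the form $\eps_a-\eps_b$, and such a group is saturated in $\ZZ^E$.
\end{proof}

\section{Some consequences}
\label{sec:consequences}

Since Theorem~\ref{thm:main} depends on the flats rather than on the values
$\rho_i(E)$, the bound $r+1$ survives several constructions which increase those
values or enlarge the family.

\begin{corollary}
\label{cor:constructions}
Let $M$ be a matroid of rank $r \geq 1$, and let $N_1,\ldots,N_m$ be quotients of $M$.
Each of the following has a squarefree initial ideal generated in degree at most
$r+1$.
\begin{enumerate}
\item[(a)]
The toric ideal of the polymatroid $c_1 \rk_{N_1}+\cdots+c_m \rk_{N_m}$, for any
positive integers $c_i$. This covers all dilations of the base polytope of $M$, and
the polytopes of all flag matroids whose largest constituent is $M$.
\item[(b)]
The toric ideal of the vectors $(1,x)$, where $x$ runs through the indicator vectors
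of the independent sets of $M$.
\item[(c)]
For loopless $M$, the defining ideal of the multi-Rees algebra of the squarefree
monomial ideals generated by the bases of $N_1,\ldots,N_m$, where every variable of
the presentation is given degree one.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case we exhibit a family of height at most $r$.

For (a), the closure of a set in the sum is the intersection of its closures in the
$N_i$. So every flat of the sum is a flat of $M$.

For (b), adjoin a new element $z$, and extend $\rk_M$ to a polymatroid by giving the
value $r$ to every set containing $z$. Its bases are the indicator vectors of the
independent sets $X$ of $M$, with $r-|X|$ in coordinate $z$. That coordinate is an
affine function of the others, so the toric ideal is the one described. The flats are
the proper flats of $M$ together with $E \cup \{z\}$, and the height is $r$.

For (c), add to the family the uniform matroid $N_0$ of rank one on $E$, whose bases
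correspond to the variables of the polynomial ring. It is a quotient of $M$ because
$M$ has no loops. In the Cayley configuration of $(N_0,N_1,\ldots,N_m)$, the
coordinate recording the label $0$ is a linear function of the remaining coordinates.
Deleting it does not change the toric ideal, and leaves the exponent vectors of the
generators of the multi-Rees algebra.
\end{proof}

Finally we record what the bound says about the distance from Koszulness. Let
$\Lambda$ be the semigroup generated by $\cA(\brho)$, partially ordered by
divisibility, and let $R=k\Lambda$ have its generators in degree one. We use three
known facts.
\begin{enumerate}
\item[$\bullet$]
If the defining ideal of $R$ has an initial ideal generated in degrees at most $h+1$,
where $h \geq 1$, then $\Tor_i^R(k,k)$ vanishes in degrees above $h(i-1)+1$ for all
$i \geq 1$ (Eisenbud, Reeves and Totaro \cite{ERT}).
\item[$\bullet$]
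This vanishing implies that the Veronese subring $R^{(c)}$ is Koszul for every
$c \geq h$ (Backelin \cite{Ba}).
\item[$\bullet$]
For $\lambda \neq 0$ in $\Lambda$, one has
$\Tor_i^R(k,k)_\lambda \cong \tilde{H}_{i-2}((0,\lambda);k)$, the reduced homology of
the order complex of the open interval (Laudal and Sletsj{\o}e \cite{LS}).
\end{enumerate}
Combining them with Theorem~\ref{thm:main}(i) gives the following.

\begin{corollary}
\label{cor:tor}
Let $\brho$ have height $h \geq 1$. Then $R^{(c)}$ is Koszul for all $c \geq h$, and
for $j \geq -1$ one has
$$
\tilde{H}_j((0,\lambda);k)=0 \qquad \text{whenever} \qquad \deg \lambda>h(j+1)+1 .
$$
\end{corollary}

For $j=0$ this range cannot be enlarged. In the family of
Theorem~\ref{thm:main}(ii), the element
$\lambda=\sum_i (u_i,\eps_i)$ has degree $r+1$ and carries a minimal generator of
$I_\brho$. Hence $\Tor_2^R(k,k)_\lambda \neq 0$, and the interval $(0,\lambda)$ is
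disconnected.

\end{document}
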